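\documentclass[11pt,a4paper]{article}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem*{cor0}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{def0}{Definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Cor}{\mathrm{Corr}}
\newcommand{\Biv}{\mathrm{Biv}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Gl}{\operatorname{Gl}}
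\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator*{\colim}{colim}

\title{A two-sided bivariant Yoneda lemma and correspondences without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix two classes of maps in an $\infty$-category, both closed under composition, base change and diagonals. We compute the $(\infty,2)$-category obtained by attaching right adjoints to the first class and left adjoints to the second, subject to base change and exchange formulas. Its morphisms are correspondences carrying a $K$-theoretic label. No compactifications are assumed to exist, and no maps are assumed to be truncated.

It follows that the unlabelled $(\infty,2)$-category of iterated correspondences has the expected universal property if and only if an explicit map of Waldhausen $K$-theory spaces is an equivalence. This holds whenever one of the two classes consists of truncated maps, and it fails in general.
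\end{abstract}

\tableofcontents

\section{Introduction}

Let $I$ and $P$ be two classes of morphisms in an $\infty$-category $D$, each closed under composition, base change and diagonals. One may think of open immersions and proper maps. Write $E$ for the class of all finite composites of members of $I$ and $P$.

\begin{def0}
The $(\infty,2)$-category $\Cor(D;I,P)$ of \emph{iterated correspondences} has the following cells.
\begin{enumerate}[label=(\arabic*),start=0]
\item Its objects are those of $D$.
\item A morphism from $x$ to $a$ is a span $x\leftarrow z\rightarrow a$ with left leg in $E$.
\item A 2-cell from $z$ to $z'$ is a span $z\xleftarrow{p}w\xrightarrow{i}z'$ over $x$ and $a$, with $p\in P$ and $i\in I$.
\end{enumerate}
Both compositions are given by fibre product.
\end{def0}

A map $f$ of $D$ gives a morphism $f_!$ of this 2-category. For $i\in I$ the morphism $i_!$ has a right adjoint $i^!$, and for $p\in P$ the morphism $p_!$ has a left adjoint $p^*$. These adjoints commute with base change and with each other. We call a functor out of $D$ with these properties \emph{bivariant}, and ask whether $D\to\Cor(D;I,P)$ is the universal one.

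\paragraph{Compactifications and truncation}
When $P$ consists of isomorphisms the answer is yes, by the universal property of correspondences of Gaitsgory--Rozenblyum, Macpherson and Stefanich \cite{GR,Mac,Ste}. Cnossen, Lenz and Linskens \cite[Thm.~A]{CLL} proved it for two classes under two further hypotheses:
\begin{itemize}
\item[(F)] every member of $E$ factors as $p\circ i$ with $i\in I$ and $p\in P$;
\item[(T)] every member of $I\cap P$ is truncated.
\end{itemize}
Hypothesis (F) asks for compactifications. It is a deep theorem for separated schemes of finite type, and it is false for complex analytic spaces. Hypothesis (T) allows one to compare left and right adjoints by induction on iterated diagonals. We drop both and compute the universal object.

\paragraph{Labelled correspondences}
A way of writing $e\in E$ as a word in $I$ and $P$ determines a composite of functors $i^!$ and $p^*$. The exchange formula relates different words. Let $G$ be the $\infty$-category obtained by gluing $I$ and $P$ along all cartesian squares with two sides in each. Its morphisms are words modulo these relations, and it has a projection $\pi:G\to E$.

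\begin{thm0}[\ref{univ}]
Let $D\to\U$ be the universal bivariant functor. It is essentially surjective. A morphism $x\to a$ in $\U$ is a span $x\leftarrow z\to a$ whose left leg is a morphism of $G$. A 2-cell is a span $z\xleftarrow{p}w\xrightarrow{i}z'$ over $a$, together with an identification of the two resulting elements of $G(w,x)$.
\end{thm0}

\begin{proof}[Sketch of proof]
The categories so described form a bivariant functor of $a$. A transformation out of it is a compatible family of data indexed by cartesian grids. If the transformation is bivariant, the datum on each grid is determined by its value at the last vertex. Such families are points of a presheaf on $G$, to which the ordinary Yoneda lemma applies.
\end{proof}

\paragraph{The obstruction}
It remains to understand $\pi$. For $z\in D$, let $R_z$ be the $\infty$-category of retractions $z\to y\to z$ with $y\to z$ in $E$. Let $R_z^I$ and $R_z^P$ be the full subcategories on which $y\to z$ lies in $I$ and in $P$, respectively. These are pointed and have finite limits, so their opposites have Waldhausen $K$-theory spaces. The inclusions and the product induce a map
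\begin{equation}\label{mu}
\mu_z:K(R_z^I)\times K(R_z^P)\longrightarrow K(R_z).
\end{equation}
Write $\Theta(z)$ for its homotopy fibre.

\begin{thm0}[\ref{gluing}]
The functor $\pi:G\to E$ is a right fibration. Its fibre over $z$ is connected, with loop space $\Theta(z)$.
\end{thm0}

\begin{thm0}[\ref{criterion}]
Restriction is an equivalence of $(\infty,2)$-categories
\[ \Fun(\Cor(D;I,P),\M)\simeq\Biv(D,\M) \]
for every $(\infty,2)$-category $\M$ if and only if $\mu_z$ is an equivalence for every $z\in D$.
\end{thm0}

\begin{cor0}[\S\ref{S:vanish}]
The universal property holds in each of the following cases.
\begin{enumerate}
\item All members of $I$ are truncated, or all members of $P$ are. In particular, it holds for every ordinary category $D$.
\item Hypothesis \textup{(F)} holds and $K(R_z^{I\cap P})$ is contractible for all $z$. Given \textup{(F)}, this condition is also necessary, and it follows from \textup{(T)}.
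\item $D$ has countable limits and $I=P=D$.
\end{enumerate}
\end{cor0}

Neither (F) nor (T) suffices alone (\S\ref{S:counter}). Case (i) removes the need for compactifications from the construction of three-functor formalisms, for instance whenever $I$ consists of open immersions or \'etale maps (\S\ref{S:coeff}).

\paragraph{Relation to earlier work}
The strategy of describing correspondences through free $\Cat$-valued bivariant functors is Macpherson's \cite{Mac}. We use its two-class formulation from \cite{CLL}, where the existence of $\U$ is also proved. We do not use the main theorem of \cite{CLL}, which case (ii) recovers. An earlier result of the same kind, for spans of $\pi$-finite spaces, is due to Harpaz \cite{Har}. The other close precedents are as follows.
\begin{itemize}
\item Liu and Zheng \cite{LZ}, extending work of Deligne, prove that $\pi$ is an equivalence under factorisation and truncation hypotheses.
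\item The $K$-theory of retractive objects entered this subject through Dauser and Kuijper \cite{DK}. Fisher \cite{Fis} computes the glued category when one class contains all maps, with no condition on diagonals of the other. He also obtains a universal $(\infty,1)$-category of spans labelled by $K$-theory. The case $I\subseteq P$ of Theorem \ref{gluing} is contained in his results, and the use of looping to kill $K$-theory appears there too. What we add is the case of two arbitrary classes, governed by the relative term $\Theta$, and the determination of the 2-cells.
\item Carmeli, Kapon and Nissan \cite{CKN} prove a different universal property, which does not need (F). They take $I$ and $P$ truncated, and start from a functor that is already defined on the $(\infty,1)$-category of spans. We start from a functor on $D$, so the wrong-way maps along $E$ must be constructed.
\end{itemize}
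Closure under diagonals is our only standing hypothesis beyond base change. It is necessary for the universal property of $\Cor(D;I,P)$ (\ref{diagonals}). The one-class theorem of \cite{Mac} does without it by allowing more 2-cells; we do not compute $\U$ in that generality.

\section{Higher category theory}

This section collects what we need about bisimplicial spaces and $K$-theory. From now on, $n$-category means $(\infty,n)$-category and category means 1-category. We write $A^\simeq$ for the core of $A$, $|A|$ for its realisation, and $\Cat$ for the 2-category of categories. Source categories are small; enlarge the universe if necessary.

\subsection{Markings}

\begin{defn}[Marking]
A \emph{marking} of $D$ is a wide subcategory $I$ such that pullbacks of members of $I$ along arbitrary maps exist and lie in $I$, and such that diagonals of members of $I$ lie in $I$. Given the first condition, the second is equivalent to \emph{cancellation}: if $g$ and $gf$ lie in $I$, so does $f$.

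A \emph{twice marked category} is a category $D$ with two markings $I$ and $P$. Its morphisms are the functors preserving both markings and pullbacks of their members. We write $E$ for the subcategory generated by $I$ and $P$, and call $D$ \emph{generated} if $E=D$.
\end{defn}

The diagonal of $gf$ is the diagonal of $f$ followed by a base change of the diagonal of $g$. Hence $E$ is a marking. By cancellation, $E$ has pullbacks, computed in $D$. Markings pass to undercategories of $D$ and to right fibrations over $D$, and so does the property of being generated.

\subsection{Gluing}

\begin{para}[Realisations]
Let $\square^{m,n}$ be the representable bisimplicial space. We call its vertex $(m,n)$ the \emph{apex}. Define colimit-preserving functors from bisimplicial spaces to categories by
\[ \Gl\square^{m,n}=[m]\times[n],\qquad \Sp\square^{m,n}=[m]^\op\times[n]. \]
Then $\Gl X$ is the category associated to the diagonal simplicial space $\delta X$. Hence $\Gl$ preserves finite products and $|\Gl X|=|X|$.

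Let $\Sigma_X$ be the category of simplices $\square^{m,n}\to X$. Taking the apex gives a functor $\lambda:\Sigma_X\to\Gl X$. For a presheaf $\Phi$ on $\Gl X$, write $X_\Phi\to X$ for the bisimplicial space classified by $\lambda^*\Phi$. A simplex of $X_\Phi$ is a simplex of $X$ together with a point of $\Phi$ at its apex.
\end{para}

\begin{lemma}\label{apex}
Let $X$ be a bisimplicial space.
\begin{enumerate}
\item The functor $\lambda$ is the localisation at the apex-preserving maps of simplices.
\item The functor $\Gl X_\Phi\to\Gl X$ is the right fibration classified by $\Phi$. The dual statement holds for covariant functors and left fibrations, using the vertex $(0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $\Gl X$ and the localisation preserve colimits in $X$, so we may take $X=\square^{m,n}$. Then $\lambda$ has the fully faithful right adjoint $(k,l)\mapsto(\square^{k,l}\subseteq\square^{m,n})$, whose unit is apex-preserving.

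(ii) The simplicial space $\delta X_\Phi$ is the pullback to $\delta X$ of the nerve of the right fibration. Passing to associated categories commutes with this pullback. Indeed, the claim is clear over a simplex, and both sides preserve colimits because right fibrations are exponentiable \cite{AF}. For the dual, reverse both directions of $X$.
\end{proof}

\begin{defn}[Grids]
Let $D$ be twice marked. A \emph{grid} is a functor $[m]\times[n]\to D$ whose edges in the first direction lie in $P$, whose edges in the second lie in $I$, and whose squares are cartesian. Grids form a bisimplicial space $\Sq D$. The \emph{glued category} is
\[ G:=\Gl\Sq D. \]
It receives functors from $I$ and $P$, whose images generate it, and it has a projection $\pi:G\to E$. We regard presheaves on $E$ or $D$ as presheaves on $G$ by restriction. For example, $(\Sq D)_{D(-,a)}=\Sq(D_{/a})$.
\end{defn}

\subsection{Spans}

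Let $\Phi$ be a presheaf on $G$ and put $X=(\Sq D)_\Phi$. This is a complete Segal space in each direction. We call its two kinds of edges \emph{$P$-edges} and \emph{$I$-edges}. A $P$-edge and an $I$-edge with the same target extend uniquely to a square. In $\Sp X$, an $I$-edge $\xi\to\eta$ gives a \emph{forward} arrow $\xi\to\eta$, and a $P$-edge $\xi\to\eta$ gives a \emph{backward} arrow $\eta\to\xi$. The following is known \cite{Jur,RS}; we include a proof.

\begin{prop}[Spans]\label{spans}
The core of $\Sp X$ is $X_{0,0}$. The space of maps from $\xi$ to $\eta$ is the space of spans $\xi\leftarrow\omega\to\eta$ consisting of a $P$-edge and an $I$-edge. Composition is by completing squares.
\end{prop}
\begin{proof}
Apply Lemma \ref{apex}(i) with the second direction reversed. It identifies functors $\Sp X\to\Spc$ with maps $Y\to X$ for which restriction to the vertex $(m,0)$ gives equivalences $Y_{m,n}\simeq X_{m,n}\times_{X_{0,0}}Y_{0,0}$. Call these \emph{coverings}.

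Let $Y^0_m$ be the space of chains of $P$-edges $\omega_0\to\dots\to\omega_m\to\xi$, and regard $Y^0$ as constant in the second direction. Put
\[ Y_{m,n}=Y^0_m\times_{X_{m,0}}X_{m,[0]\star[n]}. \]
Forgetting the added vertex $[0]$ gives a map $Y\to X$. By unique completion of squares it is a covering, and its fibre at $\eta$ is the stated space of spans.

For each $m$, the simplicial space $Y_{m,\bullet}$ is the free left fibration over $X_{m,\bullet}$ on the space $Y^0_m$. Any covering $Y'$ is a left fibration in the second direction, so $\Map_X(Y,Y')\simeq\Map_X(Y^0,Y')$. It is also a right fibration in the first direction, so the last space is the fibre $Y'_\xi$ by the Yoneda lemma. Thus $Y$ is corepresented by $\xi$.

The action of edges on $Y$ gives the composition rule. By that rule a span is invertible exactly when both legs are, as for ordinary spans. Completeness of $X$ then gives the core.
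\end{proof}

For $\Phi=*$, the category $\Sp\Sq D$ is the usual category of spans in $D$ with backward leg in $P$ and forward leg in $I$, naturally in $D$ \cite[Thm.~1.1 and \S2]{RS}.

\subsection{\texorpdfstring{$K$}{K}-theory}

\begin{para}[Chains]\label{chains}
Let $A$ be a pointed category with finite limits. Write $S_\bullet A$ for Waldhausen's construction on fibre sequences, that is, for the one associated to $A^\op$. Put $K(A)=\Omega|S_\bullet A|$. This functor preserves filtered colimits and satisfies the additivity theorem \cite{Wal,Bar}.

We will use the following fact repeatedly:
\begin{itemize}
\item[$(\ast)$] the realisation of a right fibration over a category with an initial object is its fibre over that object.
\end{itemize}
For example, let $A_k$ be the category of chains $c_0\to\dots\to c_k$ in $A$ and cartesian transformations. It is a right fibration over $A$ via $c_k$. Taking the fibres of the maps $c_r\to c_s$ defines a simplicial map $A_\bullet\to S_\bullet A$, which is an equivalence on chains ending at $0$. By $(\ast)$ we get $|A_k|\simeq S_kA$.
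\end{para}

\begin{lemma}[Looping]\label{loop}
Let $A'\subseteq A$ be a full subcategory closed under finite limits. Suppose that for each $y\in A$ we have $\Omega^Ny\in A'$ for some $N$. Then $K(A')\simeq K(A)$.
\end{lemma}
\begin{proof}
By additivity, $\Omega$ acts on $K$-theory as $-1$. So we may replace each category by the colimit of its sequence of functors $\Omega$. The two colimits are equivalent.
\end{proof}

\section{Bivariance}

Fix a twice marked category $D$. In this section we construct the free bivariant functor $D\to\Cat$ on a presheaf on $G$.

\subsection{Bivariant functors}

\begin{defn}[Bivariance]\label{biv}
Let $\M$ be a 2-category and $H:D\to\M$ a functor. Write $f_!=H(f)$. We call $H$ \emph{bivariant} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item For $i\in I$, the map $i_!$ has a right adjoint $i^!$. For each pullback $i'$ of $i$ along a map $f$, the mate $f'_!i'^!\to i^!f_!$ is invertible.
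\item For $p\in P$, the map $p_!$ has a left adjoint $p^*$. For each pullback $p'$ of $p$ along a map $f$, the mate $p^*f_!\to f'_!p'^*$ is invertible.
\item For each cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{w\ar[r]^q\ar[d]_j & a'\ar[d]^i\\ b\ar[r]^p & a}}
\end{equation}
with $i\in I$ and $p\in P$, the \emph{exchange map} $\chi:q^*i^!\to j^!p^*$ is invertible. Here $\chi$ is the mate of the inverse of $q_!j^!\to i^!p_!$.
\end{enumerate}
A natural transformation is \emph{bivariant} if its mates with respect to all $i^!$ and $p^*$ are invertible. These define a locally full 2-subcategory $\Biv(D,\M)\subseteq\Fun(D,\M)$. We write $\Biv_D$ when $\M=\Cat$.
\end{defn}

These are the biadjointable functors $D^\op\to\M^{\op_1}$ of \cite{CLL}. For $H:D\to\Cat$, we call a map $i_!\alpha\to\eta$ a \emph{counit} if its adjunct $\alpha\to i^!\eta$ is invertible. We call a map $\eta\to p_!\beta$ a \emph{unit} if its adjunct $p^*\eta\to\beta$ is invertible. Base change in (B1) says that $f_!$ takes counits for $i'$ to counits for $i$, and similarly for (B2).

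\begin{lemma}[Exchange]\label{exchange}
Let $H:D\to\Cat$ satisfy \textup{(B1)} and \textup{(B2)}, and fix a square \eqref{square}. Suppose given a counit $i_!\alpha\to\eta$, a unit $\eta\to p_!\beta$, a counit $j_!\gamma\to\beta$ and a map $\nu:\alpha\to q_!\gamma$ such that
\[\xymatrix{i_!\alpha\ar[r]\ar[d]_{i_!\nu} & \eta\ar[d]\\ i_!q_!\gamma\simeq p_!j_!\gamma\ar[r] & p_!\beta}\]
commutes. Then $\nu$ is a unit if and only if $\chi$ is invertible at $\eta$.
\end{lemma}
\begin{proof}
We may take $\alpha=i^!\eta$, $\beta=p^*\eta$ and $\gamma=j^!\beta$. Adjunction and (B1) give equivalences
\[ \Map(q^*\alpha,j^!\beta)\simeq\Map(\alpha,q_!j^!\beta)\simeq\Map(\alpha,i^!p_!\beta)\simeq\Map(i_!\alpha,p_!\beta). \]
They take the adjunct of $\nu$ to the lower composite of the square. By the definition of mates, they take $\chi_\eta$ to the upper composite. So the adjunct of $\nu$ is $\chi_\eta$.
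\end{proof}

\subsection{Labelled spans}

\begin{defn}
For a bisimplicial space $X$ over $\Sq D$, define a functor $T_X:D\to\Cat$ by
\[ T_X(a)=\Sp\big(X_{D(-,a)}\big)=\Sp\big(X\times_{\Sq D}\Sq(D_{/a})\big). \]
This construction preserves colimits in $X$. When $X=(\Sq D)_\Phi$ for a presheaf $\Phi$ on $G$, we write $T_\Phi$.
\end{defn}

By Proposition \ref{spans}, an object of $T_\Phi(a)$ is a triple $(z,\phi,u)$ with $\phi\in\Phi(z)$ and $u:z\to a$. A morphism to $(z',\phi',u')$ is a span $z\xleftarrow{p}w\xrightarrow{i}z'$ over $a$, with $p\in P$ and $i\in I$, together with a path $\phi|_p\simeq\phi'|_i$ in $\Phi(w)$. The restrictions use the functors $P\to G$ and $I\to G$ respectively. The functor $f_!$ replaces $u$ by $fu$.

\begin{prop}\label{Tbiv}
The functor $T_\Phi$ is bivariant. A map $\Phi\to\Phi'$ induces a bivariant transformation.
\end{prop}
\begin{proof}
\emph{Adjoints.} Let $i:a'\to a$ lie in $I$ and let $\eta=(z,\phi,u)\in T_\Phi(a)$. Put $z'=z\times_aa'$, with projections $i':z'\to z$ and $u':z'\to a'$, and let $\eta'=(z',\phi|_{i'},u')$. We claim that the forward arrow $i_!\eta'\to\eta$ over $i'$ is a counit. We must show that
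\[ \Map(\xi,\eta')\to\Map(i_!\xi,\eta) \]
is an equivalence for all $\xi=(y,\psi,v)\in T_\Phi(a')$.

Both sides lie over the space of members of $P$ with target $y$. The fibres are spaces of forward arrows out of a restriction of $\xi$. So it suffices to compare forward arrows. Maps $k':y\to z'$ over $a'$ are the same as maps $k=i'k':y\to z$ over $a$. By cancellation, $k\in I$ if and only if $k'\in I$. In that case $\phi|_k=(\phi|_{i'})|_{k'}$, so the spaces of paths to $\psi$ agree as well. This proves the claim.

\emph{Base change.} For $f:b\to a$ and $z\to b$, we have $z\times_b(b\times_aa')=z\times_aa'$. Hence $f_!$ takes the counits just described to counits. This is (B1).

Interchanging $I$ and $P$ leaves $G$ unchanged and replaces each $T_\Phi(a)$ by its opposite. So (B2) holds too, and the unit at $\eta$ is the backward arrow over the base change of $p$ to $z$.

\emph{Exchange.} Pull the square \eqref{square} back along $u:z\to a$. The result is a $(1,1)$-simplex with apex $\eta$. It gives a commutative square in $T_\Phi(a)$ as in Lemma \ref{exchange}. Its forward arrows come from counits and its backward arrows come from units. That lemma gives (B3).

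Finally, these units and counits are preserved by maps $\Phi\to\Phi'$.
\end{proof}

\subsection{Bivariant Yoneda lemma}

Fix a bivariant functor $H:D\to\Cat$.

\begin{defn}[Exact transformations]
Let $X$ lie over $\Sq D$, and let $t:T_X\to H$ be a natural transformation. A vertex $\xi$ of $X$ over $z$ gives an object $s_\xi=t(\xi,\id_z)$ of $H(z)$. An edge $\xi'\to\xi$ of $X$ gives a map
\[ i_!s_{\xi'}\to s_\xi\qquad\text{or}\qquad s_\xi\to p_!s_{\xi'}, \]
according as it is an $I$-edge over $i$ or a $P$-edge over $p$. We call $t$ \emph{exact} if all the former are counits and all the latter are units. Write $\Ex(X)\subseteq\Map(T_X,H)$ for the space of exact transformations.
\end{defn}

Since $T_X$ preserves colimits in $X$ and exactness is a condition on edges,
\begin{equation}\label{limit}
\Ex(X)\simeq\lim_{\sigma\in\Sigma_X^\op}\Ex(\sigma).
\end{equation}

\begin{lemma}[One grid]\label{onegrid}
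Let $\sigma:[m]\times[n]\to D$ be a grid. Evaluation at the apex is an equivalence $\Ex(\sigma)\simeq H(\sigma(m,n))^\simeq$.
\end{lemma}
\begin{proof}
Define $W:[m]\times[n]\to\Cat$ by $W(k,l)=[k]^\op\times[l]$, with the inclusions as transition functors. The functor $\Psi\mapsto\Sp(\square^{m,n}_\Psi)$ on presheaves on $[m]\times[n]$ preserves colimits. It takes the presheaf represented by $(k,l)$ to $W(k,l)$. Hence
\[ T_\sigma(a)\simeq\int^{(k,l)}D(\sigma(k,l),a)\times W(k,l), \]
so $T_\sigma$ is the left Kan extension of $W$ along $\sigma$. Therefore $\Map(T_\sigma,H)\simeq\Map(W,H\sigma)$.

For $V:[n]\to\Cat$, the category of natural transformations $[n]_{/-}\to V$ is the category of sections of the cocartesian fibration classified by $V$ \cite[\S4]{GHN}. Suppose that the transition functors have right adjoints. Then this fibration is also cartesian, and a section is cartesian exactly when its structure maps are counits. Evaluation at $n$ identifies the category of cartesian sections with $V(n)$.

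Let $\Lambda(k)$ be the category of sections for $V=H\sigma(k,-)$, and let $\Lambda'(k)$ be the full subcategory of cartesian ones. By (B1), $\Lambda'$ is a subfunctor of $\Lambda:[m]\to\Cat$. Evaluation at $n$ gives $\Lambda'\simeq H\sigma(-,n)$. By currying,
\[ \Map(W,H\sigma)\simeq\Map\big(([m]_{/-})^\op,\Lambda\big). \]
A transformation satisfies the condition on $I$-edges exactly when it factors through $\Lambda'$. So such transformations form the space $\Map\big(([m]_{/-})^\op,H\sigma(-,n)\big)$.

Now apply the previous discussion of sections to the opposite categories $H\sigma(-,n)^\op$. It shows that the transformations which also satisfy the condition on the $P$-edges with $l=n$ form the space $H(\sigma(m,n))^\simeq$.

The condition on the remaining $P$-edges is then automatic. For an edge $(k',l)\to(k,l)$, apply Lemma \ref{exchange} and (B3) to the square $\{k',k\}\times\{l,n\}$.
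\end{proof}

\begin{thm}[Bivariant Yoneda lemma]\label{yoneda}
There is a presheaf $H^!$ on $G$ with $H^!(z)=H(z)^\simeq$ such that
\[ \Map_{\Biv_D}(T_\Phi,H)\simeq\Map(\Phi,H^!) \]
for all presheaves $\Phi$ on $G$. In particular, evaluation at $(x,\id,\id)$ is an equivalence
\[ \Map_{\Biv_D}(T_{G(-,x)},H)\simeq H(x)^\simeq. \]
\end{thm}
\begin{proof}
By Lemma \ref{onegrid}, the presheaf $\sigma\mapsto\Ex(\sigma)$ on $\Sigma_{\Sq D}$ inverts apex-preserving maps. By Lemma \ref{apex}(i) it has the form $\lambda^*H^!$, and $\lambda^*$ is fully faithful. So \eqref{limit} gives
\[ \Ex\big((\Sq D)_\Phi\big)\simeq\Map(\lambda^*\Phi,\lambda^*H^!)\simeq\Map(\Phi,H^!). \]

It remains to show that $t:T_\Phi\to H$ is exact if and only if it is bivariant. By the proof of Proposition \ref{Tbiv}, exactness says that $t$ preserves the counits and units at objects of the form $(z,\phi,\id_z)$. So bivariance implies exactness.

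Conversely, let $t$ be exact. The counit for $i$ at $(z,\phi,u)$ is $u_!$ applied to the counit for the base change $i'$ at $(z,\phi,\id_z)$. Now $t$ takes the latter to a counit and commutes with $u_!$, and in $H$ the functor $u_!$ preserves counits by (B1). Thus $t$ preserves all counits. The same argument with (B2) applies to units.
\end{proof}

\section{Universal property}

We now identify the universal bivariant functor and compare it with iterated correspondences.

\subsection{The universal bivariant extension}

\begin{para}[Existence]
By \cite[\S2.2 and Thm.~2.18]{CLL}, there is an essentially surjective bivariant functor $D\to\U$ such that restriction is an equivalence
\[ \Fun(\U,\M)\simeq\Biv(D,\M) \]
for every 2-category $\M$. That result needs only closure of $I$ and $P$ under base change.
\end{para}

\begin{thm}[Mapping categories]\label{univ}
For $x\in D$, there is a unique equivalence of bivariant functors $T_{G(-,x)}\simeq\U(x,-)|_D$ taking $(x,\id,\id)$ to $\id_x$.
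\end{thm}
\begin{proof}
We have $\Fun(\U,\Cat)\simeq\Biv_D$. By the 2-categorical Yoneda lemma \cite{Hin}, $\U(x,-)|_D$ therefore corepresents $H\mapsto H(x)^\simeq$. So does $T_{G(-,x)}$, by Theorem \ref{yoneda}.
\end{proof}

\begin{para}[Iterated correspondences]\label{iterated}
Let $\Cor(D,E)$ be the 2-category of spans with left leg in $E$ and maps of spans \cite{Mac,Hau}. By cancellation, its mapping category from $x$ to $a$ is the right fibration over $E$ with fibre $E(z,x)\times D(z,a)$. So it is twice marked. Composition is by fibre product, and is therefore a morphism of twice marked categories.

Define $\Cor(D;I,P)$ by applying the product-preserving functor $\Sp\Sq$ to these mapping categories. This is the 2-category of iterated spans of \cite{Hau,CLL}, with 1-morphisms reversed. It receives an essentially surjective functor from $D$, and by construction
\begin{equation}\label{homS}
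\Cor(D;I,P)(x,-)|_D\simeq T_{E(-,x)}.
\end{equation}

The functor $D\to\Cor(D;I,P)$ is bivariant. Forward and backward arrows give 2-functors to $\Cor(D;I,P)$ from $\Cor(D,I)$ and from $\Cor(D,P)^{\op_2}$. The adjunctions and base change formulas in these two 2-categories give (B1) and (B2). The exchange 2-cell for \eqref{square} is the component at $\id_a$ of the exchange map of the functor $T_{E(-,a)}$. It is invertible by Proposition \ref{Tbiv}.

We obtain a 2-functor $c:\U\to\Cor(D;I,P)$ under $D$.
\end{para}

\begin{cor}\label{reduce}
On mapping categories out of $x$, the 2-functor $c$ is the map $T_{G(-,x)}\to T_{E(-,x)}$ induced by $\pi$. It is an equivalence if and only if $\pi:G\to E$ is.
\end{cor}
\begin{proof}
Both transformations are bivariant and preserve $(x,\id,\id)$, so they agree by Theorem \ref{yoneda}. Both $c$ and $\pi$ are essentially surjective. If $\pi$ is fully faithful, then so is $c$. Conversely, by Proposition \ref{spans}, the fibre of the map induced by $c$ on cores over a span $x\xleftarrow{e}z\to a$ is the fibre of $G(z,x)\to E(z,x)$ over $e$.
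\end{proof}

\subsection{The glued category}

To compute $G$ without factorisations, we use base change along one marked arrow at a time.

\begin{lemma}[Base change]\label{adj}
Let $u:b\to b'$ lie in $I$ or in $P$. The adjunction $u_!\dashv u^{-1}$ between composition and base change induces an adjunction
\[ \Gl\Sq(D_{/b})\rightleftarrows\Gl\Sq(D_{/b'}). \]
\end{lemma}
\begin{proof}
By symmetry, take $u\in I$. Both functors are morphisms of twice marked categories. The unit and counit are cartesian transformations. The components of the counit are base changes of $u$, and those of the unit are sections of such base changes, so all lie in $I$.

A chain of $k$ cartesian transformations with components in $I$, between morphisms $A\to A'$ of twice marked categories, induces a map $\Sq A\times\square^{0,k}\to\Sq A'$. This is compatible with whiskering and with simplicial operators. Applying $\Gl$ gives $\Gl\Sq A\times[k]\to\Gl\Sq A'$. The case $k=1$ transports the unit and counit, and the case $k=2$ transports the triangle identities.
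\end{proof}

\begin{lemma}[Slices]\label{slices}
Let $A$ be a generated twice marked category. Composition and base change along any map $b\to b'$ induce equivalences between $|\Sq(A_{/b})|$ and $|\Sq(A_{/b'})|$. The fibre of $|\Sq A|\to|A|$ over $b$ is $|\Sq(A_{/b})|$.
\end{lemma}
\begin{proof}
Every map is a composite of marked ones, so the first claim follows from Lemma \ref{adj}. Since $\colim_bA(y,b)\simeq*$ for each $y$, we have $\Sq A\simeq\colim_b\Sq(A_{/b})$. Thus $|\Sq A|$ is the colimit over $A$ of a diagram of equivalences, which gives the second claim.
\end{proof}

For a pointed twice marked category $A$ with finite limits, let $A^I$ be the full subcategory of objects $y$ such that $y\to0$ lies in $I$. By cancellation, all its morphisms lie in $I$, and it is closed under finite limits. Define $A^P$ and $A^{I\cap P}$ in the same way.

\begin{prop}[Fibre sequence]\label{fibre}
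Let $A$ be a pointed, generated, twice marked category with finite limits. Then $|\Sq A|$ is equivalent to the fibre of the map
\[ |S_\bullet A^P|\times|S_\bullet A^I|\to|S_\bullet A| \]
induced by the inclusions and the product of $A$.
\end{prop}
\begin{proof}
Let $Y_{k,m,n}$ be the space of chains of $k$ cartesian transformations between $(m,n)$-grids in $A$. We realise $Y$ in two orders.

\emph{First in $k$.} Grids and cartesian transformations form a right fibration over $A$ via the apex. A grid with apex $0$ is a pair consisting of a chain in $A^P$ and a chain in $A^I$, both ending at $0$. Take the fibres of the maps of a grid in each direction, as in \ref{chains}. The fibres in one direction are constant along the other, so this gives a map to $S_mA^P\times S_nA^I$ which is natural in $m$ and $n$. By $(\ast)$ it is an equivalence on the realisation in $k$. Hence
\[ |Y|\simeq|S_\bullet A^P|\times|S_\bullet A^I|. \]

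\emph{First in $m$ and $n$.} We have $Y_{k,\bullet,\bullet}=\Sq(A_k)$, where $A_k$ is marked as a right fibration over $A$. Consider the simplicial map
\[ |\Sq(A_k)|\to|A_k|\simeq S_kA. \]
By Lemma \ref{slices}, its fibre over a chain $c$ is $|\Sq(A_{/c_k})|$. A simplicial operator $\theta:[k']\to[k]$ acts on these fibres by base change along $c_{\theta(k')}\to c_k$, which is an equivalence by the same lemma. So this is a cartesian map of simplicial spaces. By descent \cite[Thm.~6.1.3.9]{HTT}, the fibre of $|Y|\to|S_\bullet A|$ is the fibre in degree $0$, which is $|\Sq A|$.

\emph{The map.} Let $Z$ be the bisimplicial space of all cartesian grids in $A$. Realising one direction first, or the other, gives two equivalences $|Z|\simeq|S_\bullet A|$. Let $\tau$ be the automorphism of $|S_\bullet A|$ by which they differ. The two factors of $|Y|$ are the realisations of $Y_{\bullet,\bullet,0}$ and $Y_{\bullet,0,\bullet}$, both of which are contained in $Z$. On each factor, $|Y|\to|S_\bullet A|$ is therefore the map induced by the inclusion, followed by $\tau$.

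The product makes $A$ a commutative monoid in twice marked categories, and all our constructions preserve finite products. So all these maps are $E_\infty$-maps. A finite product of $E_\infty$-monoids is also a coproduct. Hence $|Y|\to|S_\bullet A|$ is the stated map followed by $\tau$, and the two maps have equivalent fibres.
\end{proof}

The category $R_z$ of the introduction is $(E_{z/})_{/z}$. It satisfies the hypotheses of Proposition \ref{fibre}. Recall that $\Theta(z)$ is the fibre of the map $\mu_z$ of \eqref{mu}.

\begin{thm}[Gluing]\label{gluing}
The functor $\pi:G\to E$ is a right fibration. Its fibre over $z$ is $|\Sq R_z|$. This space is connected, and its loop space is $\Theta(z)$. In particular, every fibre of $G(z,x)\to E(z,x)$ is a torsor under $\Theta(z)$.
\end{thm}
\begin{proof}
Since $\Sq D=\Sq E$, we may assume $D=E$. By Lemma \ref{apex}(ii),
\[ \Gl\Sq(E_{/b})\simeq G\times_EE_{/b}. \]
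In this category, the space of maps from $(y,f)$ to $(b,\id)$ is the fibre $G(y,b)_f$ of $G(y,b)\to E(y,b)$ over $f$.

Let $u:b\to b'$ lie in $I$ or $P$, and denote its image in $G$ by the same letter. The right adjoint of Lemma \ref{adj} takes $(b',\id)$ to $(b,\id)$, and the counit there is $u$. So the adjunction says that composition with $u$ is an equivalence
\[ G(y,b)_f\simeq G(y,b')_{uf} \]
for all $y$ and $f$. That is, $u$ is $\pi$-cartesian. These arrows generate $G$, so every arrow of $G$ is $\pi$-cartesian.

Every arrow of $E$ is a word in $I$ and $P$, and so has a lift. Thus $\pi$ is a right fibration. All objects of $G$ come from $D$, and isomorphisms of $D$ lift to $G$, so the fibres are connected.

The fibre over $z$ is equivalent to $|G\times_EE_{z/}|$. This is $|\Sq(E_{z/})|$, by the dual form of Lemma \ref{apex}(ii). Since $|E_{z/}|$ is contractible, Lemma \ref{slices} identifies it with $|\Sq R_z|$. Proposition \ref{fibre} gives its loop space. Finally, the fibres of $G(z,x)\to E(z,x)$ are path spaces in the fibre over $z$.
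\end{proof}

\subsection{The criterion}

\begin{thm}[Universal property of iterated correspondences]\label{criterion}
For a twice marked category $D$, the following are equivalent.
\begin{enumerate}
\item For every 2-category $\M$, restriction is an equivalence of 2-categories
\[ \Fun(\Cor(D;I,P),\M)\simeq\Biv(D,\M). \]
\item The functor $\pi:G\to E$ is an equivalence.
\item For every $z\in D$, the space $\Theta(z)$ is contractible.
\item For every $z\in D$, the map $\mu_z:K(R_z^I)\times K(R_z^P)\to K(R_z)$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (i) says that $c$ is an equivalence, so (i)$\Leftrightarrow$(ii) is Corollary \ref{reduce}. Theorem \ref{gluing} gives (ii)$\Leftrightarrow$(iii). Since $|\Sq R_z|$ is connected, Proposition \ref{fibre} shows that $\mu_z$ is surjective on $\pi_0$. As $\mu_z$ is a map of group-like spaces, (iii)$\Leftrightarrow$(iv) follows.
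\end{proof}

\begin{remark}[Diagonals]\label{diagonals}
The construction \ref{iterated} makes sense for wide subcategories $I$, $P$ which are only closed under base change. If $D\to\Cor(D;I,P)$ is bivariant, then they must be closed under diagonals. To see this, embed $\Cor(D;I,P)$ in the iterated correspondences of presheaves on $D$, with all maps marked. There the unit of $i_!\dashv i^!$ is the forward arrow given by the diagonal of $i$. Adjunctions are preserved by the embedding and are unique up to equivalence, so this diagonal lies in $I$. The argument for $P$ is dual.
\end{remark}

\section{Examples}

Call $D$ \emph{unobstructed} if it satisfies the conditions of Theorem \ref{criterion}. We give three sources of unobstructed categories, two obstructed examples, and an application.

\subsection{Vanishing of the obstruction}\label{S:vanish}

A map is \emph{truncated} if one of its iterated diagonals is invertible.

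\begin{cor}[One truncated class]\label{trunc}
If all members of $I$ are truncated, or all members of $P$ are, then $D$ is unobstructed.
\end{cor}
\begin{proof}
By symmetry, suppose that $I$ is truncated. For a map $u$ in $R_z$, the map $\Omega^Nu$ is a base change of the $N$th iterated diagonal of $u$. So $\Omega$ preserves $P$, and each member of $I$ becomes invertible after enough loopings.

It follows that each object of $R_z^I$ has an iterated loop object equal to $0$. For $y\in R_z$, the map $y\to0$ is a finite word in $I$ and $P$, so $\Omega^Ny\in R_z^P$ for large $N$. Lemma \ref{loop} gives $K(R_z^I)\simeq*$ and $K(R_z^P)\simeq K(R_z)$.
\end{proof}

The cofilteredness of factorisations used in the next proof is the standard input to gluing theorems; compare \cite{LZ,CLL}.

\begin{prop}[Compactifiable maps]\label{compact}
If \textup{(F)} holds, then $\Theta(z)\simeq K(R_z^{I\cap P})$. In particular, \textup{(F)} and \textup{(T)} together imply that $D$ is unobstructed.
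\end{prop}
\begin{proof}
Put $A=R_z$, which inherits (F). Let $A'\subseteq A$ be the full subcategory of objects $y$ such that $0\to y$ lies in $I$. By cancellation, if $y\in A'$ and $y'\to y$ lies in $I$, then $y'\in A'$. Let $X\subseteq\Sq A$ consist of the grids with all vertices in $A'$.

Fix $n$. Then $(\Sq A)_{\bullet,n}$ is a right fibration over the subcategory $P$ of $A$, and $X_{\bullet,n}$ is its restriction to the full subcategory $P'\subseteq P$ on the objects of $A'$. For $y\in A$, the comma category $P'_{/y}$ is the category of factorisations $0\xrightarrow{I}y'\xrightarrow{P}y$. It is cofiltered: a finite diagram in it has a limit $y''$ in $P_{/y}$, and a factorisation of $0\to y''$ gives a cone. Thus $P'\to P$ is coinitial, and $|X|\simeq|\Sq A|$.

Now fix $m$. Then $X_{m,\bullet}$ is a right fibration over the full subcategory of $I$ on the objects of $A'$, in which $0$ is initial. Put $A''=A'\cap A^P$. It is closed under finite limits. Indeed, $A^P$ is, and for $y_1,y_2,y\in A'$ both maps
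\[ 0\to0\times_y0\to y_1\times_yy_2 \]
lie in $I$. Taking fibres and using $(\ast)$ as in \ref{chains}, we get $|X|\simeq|S_\bullet A''|$.

By cancellation, $A^{I\cap P}\subseteq A''$. For $y\in A''$, the map $0\to y$ lies in $I\cap P$, so $\Omega y\in A^{I\cap P}$. Lemma \ref{loop} and Theorem \ref{gluing} now give $\Theta(z)\simeq K(A^{I\cap P})$. Under (T) this space is contractible, by Lemma \ref{loop} again.
\end{proof}

\begin{cor}[Countable limits]
If $D$ has countable limits and $I=P=D$, then $D$ is unobstructed. This applies to the category of all spaces.
\end{cor}
\begin{proof}
The endofunctor $F(y)=\prod_{\mathbb N}y$ of $R_z$ preserves finite limits and satisfies $F\simeq\id\times F$. So the identity of $K(R_z)$ is null, and $K(R_z)$ is contractible.
\end{proof}

\subsection{Obstructed examples}\label{S:counter}

Let $k$ be a field.

\begin{eg}[(F) without (T)]
Let $D$ be the category of perfect complexes over $k$, with $I=P=D$. Then (F) holds and $R_0=D$. By Proposition \ref{compact}, $\Theta(0)\simeq K(k)$, and $\pi_0\Theta(0)=\mathbb Z$. So the identity correspondence of $0$ has infinitely many non-isomorphic lifts to $\U$.
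\end{eg}

\begin{eg}[(T) without (F)]
Let $D$ be the category of perfect complexes on $\mathbb P^1_k$. Let $I$ consist of the maps whose fibre is a finite sum of shifts of $\mathcal O$. Let $P$ consist of the maps whose fibre has finite support. Both conditions on the fibre define stable subcategories, so $I$ and $P$ are markings. Their intersection consists of isomorphisms, so (T) holds.

Consider the class $[\mathcal O_0]-[\mathcal O_\infty]$ in $K_0(R_0^P)$, the difference of two skyscraper sheaves. It is non-zero, as one sees by taking the length at the point $0$. Both skyscrapers are cofibres of maps $\mathcal O\to\mathcal O(1)$, and these sheaves lie in $R_0$. So the class vanishes in $K_0(R_0)$. Hence $\mu_0$ is not injective on $\pi_0$, and $D$ is obstructed.
\end{eg}

\subsection{Categories of coefficients}\label{S:coeff}

Write $\mathrm{Span}(D,E)$ for the 1-category of spans with right leg in $E$. It is the opposite of the 1-core of $\Cor(D;I,P)$. When $D$ has finite products it is symmetric monoidal, and a \emph{three-functor formalism} is a lax symmetric monoidal functor from it to $\Cat$. The next statement is the construction of Liu--Zheng and Mann \cite[Prop.~A.5.10]{Man}, with Theorem \ref{criterion} in place of their gluing theorem.

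\begin{cor}[Three functors without compactifications]\label{three}
Let $D$ be unobstructed and have finite products. Let $F:D^\op\to\mathrm{CAlg}(\Cat)$ be a functor whose underlying functor $D\to\Cat^{\op_1}$ is bivariant. Thus $F(i)$ has a left adjoint $i_\sharp$ for $i\in I$, and $F(p)$ has a right adjoint $p_*$ for $p\in P$. Suppose that all $i_\sharp$ and $p_*$ satisfy the projection formula.

Then $F$ extends to a three-functor formalism on $\mathrm{Span}(D,E)$ whose pushforward is $i_\sharp$ along $i\in I$ and $p_*$ along $p\in P$.
\end{cor}
\begin{proof}
We follow the reduction in \cite[\S A.5]{Man}. Let $D_-=((D^\op)^\sqcup)^\op$, whose objects are finite tuples of objects of $D$. Mark it by the classes $I_-$ and $P_-$ of maps which lie over a bijection of index sets and have all components in $I$, respectively $P$. These generate the analogous class $E_-$. The category of retractions of a tuple $(z_r)$ is $\prod_rR_{z_r}$, compatibly with the markings. So $D_-$ is unobstructed.

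By \cite[Prop.~2.4.1.7, Thm.~2.4.3.18]{HA}, $F$ corresponds to a functor $F^\otimes:D_-^\op\to\Cat$ with $F^\otimes(z_r)=\prod_rF(z_r)$. It acts on morphisms by pulling back and tensoring. The adjoints along $I_-$ and $P_-$ are computed componentwise, and so is (B3). Base change can be checked for a marked map with only one non-invertible component. There it is base change for $F$ followed by the projection formula.

Theorem \ref{criterion} therefore extends $F^\otimes$ to $\Cor(D_-;I_-,P_-)^{\op_1}$. Restrict this extension to the 1-core $\mathrm{Span}(D_-,E_-)$, which is the operad underlying $\mathrm{Span}(D,E)$. The restriction is a lax cartesian structure, because that condition involves only inert morphisms, and these come from $D_-^\op$. By \cite[Prop.~2.4.1.7]{HA} it defines the required lax symmetric monoidal functor.
\end{proof}

\begin{eg}[Complex analytic spaces]
Let $D$ be the category of Hausdorff complex analytic spaces, with $I$ the open embeddings and $P$ the proper maps. Then $E$ contains the map to a point from every closed analytic subspace of $\mathbb C^n$, since $\mathbb C^n$ is open in $\mathbb P^n$. Hypothesis (F) already fails for $\mathbb Z\subset\mathbb C$, because a compact analytic space has only finitely many isolated points. Nevertheless, Corollary \ref{trunc} shows that $\Cor(D;I,P)$ has the universal property, and Corollary \ref{three} supplies pushforwards along all of $E$.
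\end{eg}

\end{document}
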